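\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\norm}{Norm}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\ord}{\upsilon}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\mP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\overline{\rho}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Fermat by hand]{Fermat's Last Theorem over Small Real Quadratic Fields, by Hand}
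\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fermat, level lowering, Shimura curve, quaternion algebra}
\subjclass[2010]{Primary 11D41, Secondary 11F80, 11G18}

\begin{abstract}
Freitas and Siksek proved, by machine computations with Hilbert newforms and
ray class groups, that $x^n+y^n=z^n$ has only trivial solutions over
$\Q(\sqrt{d})$ when $n\ge 4$ and $3\le d\le 23$ is squarefree, $d\ne 5$, $17$.
We give a simpler proof, which needs no computer. For nine of the twelve
fields the contradiction is just that a certain Shimura curve has genus zero.
\end{abstract}

\maketitle

\section{Introduction}

Wiles' resolution \cite{Wiles} of the Fermat equation
\begin{equation}\label{eqn:Fermatn}
x^n+y^n=z^n
\end{equation}
over $\Q$ ends with the observation that $X_0(2)$ has genus zero. Jarvis and
Meekin \cite{JM} found an equally short ending over $\Q(\sqrt2)$. Over other
real quadratic fields level lowering generally leads to non-zero spaces of
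newforms. Freitas and Siksek \cite{FS} computed these spaces for a range of
fields and eliminated the newforms one at a time. Our purpose is to give a
simpler proof of their main theorem.

\begin{thm}[Freitas and Siksek]\label{thm:main}
Let $d$ be squarefree, with $3\le d\le 23$ and $d\ne 5$, $17$, and let
$n\ge4$. Every solution to \eqref{eqn:Fermatn} in $\Q(\sqrt d)$ satisfies
$xyz=0$.
\end{thm}

Michaud-Jacobs \cite{MJ} has since extended the computations to many larger
fields. There are also ways of eliminating newforms without computing them,
due to Freitas and Siksek \cite{FSasym} and to Freitas and Kraus \cite{FK},
but these apply only to sufficiently large exponents.

\medskip

We dispose of small exponents as in \cite{FS}. Any $n\ge4$ is divisible by
$4$, $6$, $9$ or a prime $p\ge5$. Over real quadratic fields there are no
solutions with $xyz\ne0$ for $n=4$, $6$, $9$ (Aigner \cite{Aigner1},
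\cite{Aigner2}), for $n=5$, $7$, $11$ (Gross and Rohrlich
\cite[Theorem 5]{GR}), or for $n=13$ (Tzermias \cite{Tz}). It remains to derive
a contradiction from
\begin{equation}\label{eqn:Fermat}
a^p+b^p+c^p=0,\qquad a,b,c\in \Q(\sqrt d)^*,\qquad p\ge17 \text{ prime}.
\end{equation}

\subsection{An overview of the method}
Like \cite{FS}, we apply modularity and level lowering to the Frey curve, and
obtain a Hilbert newform $\ff$. The difference is that we never determine the
level of $\ff$. We use only properties of $\ff$ that are insensitive to
twisting.
\begin{enumerate}
\item[(a)] The prime $\mP$ above $2$ generates the class group. Since we do
not mind what power of $\mP$ occurs in the level, we can move any common
factor of $a$, $b$, $c$ to $\mP$. The level then has no odd part.
\item[(b)] Irreducibility follows from Artin reciprocity, applied to $2$ or to
a unit, and from Kamienny's theorem on torsion over quadratic fields.
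\item[(c)] For the ten fields in which $2$ ramifies, $\ff$ is a twist of
Steinberg at $\mP$. Quaternions of reduced norm $1$ do not see the twist. So,
whatever its level, $\ff$ gives a differential on the Shimura curve of
discriminant $\mP$ and level $1$. This curve has genus $0$ unless $d=19$.
For $d=19$ it has genus $1$, and one elliptic curve supplies the eigenvalue
we need.
\item[(d)] For $d=13$, $21$, the form $\ff$ gives a function on the projective
line modulo $8$ with tetrahedral symmetry. This function depends on five
parameters, and we find its Hecke eigenvalues directly.
\end{enumerate}

Several of the ingredients are well known. Step (b) adapts the study of
isogeny characters by Serre \cite{Serre} and Kraus \cite{Kraus}. The use of
inertia to detect Steinberg components is close to
\cite[Corollary 2.2]{FSasym}, and the comparison of traces of Frobenius is the
standard one, also used in \cite{FS}. The curves in (c) occur in the lists of
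Johansson \cite{Joh} and Voight \cite{VoightGenus}, although we bound their
genera directly. In (d) we use Demb\'el\'e's description \cite{Dem} of
quaternionic forms as functions on a projective line.

\subsection{Notational conventions}
Throughout, $d$ is as in Theorem~\ref{thm:main}, $K=\Q(\sqrt d)$, and $p\ge17$
is prime. There is one prime $\mP$ of $K$ above $2$. It is inert, of norm $4$,
for $d=13$, $21$, and ramified, of norm $2$, otherwise. The class number $h_K$
is $1$ except for $d=10$, $15$, when it is $2$. In these two cases $\mP$ is
not principal, as $\pm2$ is not a square modulo $5$. Thus $\mP$ always
generates the class group.

We write $G_\fq$ and $I_\fq$ for the decomposition and inertia subgroups of
the absolute Galois group $G_K$ at a prime $\fq$, and $\chi$ for the mod $p$
cyclotomic character. For an elliptic curve $E/K$, the representation on
$E[p]$ is $\rb_{E,p}$. A \textbf{newform} is a cuspidal Hilbert newform over
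$K$ of parallel weight $2$ and trivial character. It is \textbf{special} at
$\mP$ if its local component there is a twist of the Steinberg representation.
Finally, $\omega$ is a primitive cube root of unity and $L=K(\omega)$.

\section{Level Lowering}

Elliptic curves over real quadratic fields are modular, by Freitas, Le Hung
and Siksek \cite{FHS}. Together with the level lowering theorems of Fujiwara,
Jarvis and Rajaei, as stated in \cite[Theorem 7]{FSasym}, this gives the
following.

\begin{thm}\label{thm:levell}
Let $E/K$ be an elliptic curve with $\rb_{E,p}$ irreducible. Suppose that at
every prime $\fq\ne\mP$ the curve $E$ is semistable, with minimal discriminant
of valuation divisible by $p$. Then $\rb_{E,p}\sim\rb_{\ff,\varpi}$ for a
newform $\ff$ of level a power of $\mP$ and a prime $\varpi\mid p$ of its
field of eigenvalues.
\end{thm}

We also use local--global compatibility (\cite{Carayol}, \cite{Taylor}): the
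restriction of $\rho_{\ff,\varpi}$ to $G_\mP$ corresponds to the local
component of $\ff$ under the local Langlands correspondence. In particular the
two have the same conductor after any twist, and $\ff$ is special at $\mP$ if
$\rho_{\ff,\varpi}(I_\mP)$ is infinite.

\section{Scaling and the Frey Curve}

Scale a solution to \eqref{eqn:Fermat} so that $a$, $b$, $c$ lie in $\OO_K$
and generate the ideal $\OO_K$, or possibly $\mP$ if $h_K=2$. The Frey curve
\[
E\;:\;Y^2=X(X-a^p)(X+b^p)
\]
has $c_4=16(a^{2p}-b^pc^p)$, $\Delta=16(abc)^{2p}$ and $j=c_4^3/\Delta$.
A prime $\fq\ne\mP$ divides at most one of $a$, $b$, $c$. So this model is
minimal and semistable at $\fq$, and $p\mid\ord_\fq(\Delta)$.

\begin{lem}\label{lem:two}
One of the following holds.
\begin{enumerate}
\item[(M)] $\ord_\mP(j)<0$ and $p\nmid\ord_\mP(j)$.
\item[(G)] $d=13$ or $21$, and $\ord_\mP(j)>0$.
\end{enumerate}
In both cases some quadratic twist of $E/K_\mP$ has Swan conductor at most $1$.
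\end{lem}
\begin{proof}
If $a$, $b$, $c$ do not all have the same valuation at $\mP$, then two of the
valuations agree and the third exceeds them by some $k\ge1$. Then
$\ord_\mP(j)=8\ord_\mP(2)-2pk$, which gives (M). A quadratic twist of $E$ is a
Tate curve, whose Swan conductor is $0$.

If the valuations all agree, the residue field is not $\F_2$. So $d=13$ or
$21$, and $\mP\nmid abc$. Hence $\ord_\mP(\Delta)=4$ and $\ord_\mP(j)\ge8$,
which gives (G). Translate $X$ to obtain a $\mP$-integral model
$Y^2=X^3+\alpha X+\beta$. The roots of the cubic reduce to distinct elements
of $\F_4$ with sum zero, that is, to the three non-zero elements. So $\alpha$
is even and $\beta$ is a unit. The twist $Y^2=X^3+\alpha\beta^2X+\beta^4$ is
minimal and additive, and its point $(0,\beta^2)$ reduces to the singular
point. The special fibre of the regular model therefore has $m\ge2$ components.
By Ogg's formula \cite[IV.11]{Silverman} the conductor exponent is
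$4+1-m\le3$, and the Swan conductor is two less than this.
\end{proof}

\section{Irreducibility}

\begin{lem}\label{lem:irred}
The representation $\rb_{E,p}$ is irreducible.
\end{lem}
\begin{proof}
Suppose that it is reducible, with diagonal characters $\theta$ and
$\theta'=\chi/\theta$.

Let $\gp\mid p$, with ramification index $e\le2$. We claim that
$\theta^2=\chi^{k_\gp}$ on $I_\gp$, where either $k_\gp\in\{0,2\}$, or
$k_\gp=1$ and $e=2$. For ordinary or multiplicative reduction,
$\theta|_{I_\gp}$ is $1$ or $\chi$. For supersingular reduction, the non-zero
points of $E[p]$ have formal group parameters with positive valuations adding
up to $e$. Those on the stable line are permuted by $G_\gp$, so their
valuations add up to an integer strictly between $0$ and $e$. Hence $e=2$ and
each of them has valuation $1/(p-1)$. Inertia then acts on the line by the
fundamental character of level $1$, whose square is $\chi$
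\cite[\S\S1.8--1.9]{Serre}. This proves the claim.

Interchanging $\theta$ and $\theta'$ replaces each $k_\gp$ by $2-k_\gp$. We
may therefore assume that
\[
k=\sum_{\gp\mid p}[K_\gp:\Q_p]\,k_\gp
\]
is $0$ or $2$. Let $m=1$ in case (M) and $m=6$ in case (G), and put
$\psi=\theta^{2m}$. This character is unramified at $\mP$: in case (M) by the
theory of the Tate curve, and in case (G) because the elements of
$\rb_{E,p}(I_\mP)$ have order dividing $12$ \cite[\S5.6]{Serre}. It is also
unramified at the real places, and by semistability at the other primes not
above $p$. Artin reciprocity gives
\begin{equation}\label{eqn:recip}
\psi(\alpha\OO_K)\equiv\prod_{\gp\mid p}\norm_{K_\gp/\Q_p}(\alpha)^{mk_\gp}
\pmod p
\end{equation}
for all $\alpha\in K^*$ prime to $p$.

\smallskip\noindent
(M) The Tate curve shows that $\psi(\mP)$ is $1$ or $\norm(\mP)^2$, so
$\psi(2\OO_K)$ is $1$ or $16$. But $\psi(2\OO_K)=2^k$ by \eqref{eqn:recip}.
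Thus $k=0$, and $\psi$ is a character of the class group. If it were
non-trivial we would have $\norm(\mP)=2$ and $\psi(\mP)=-1$, whereas
$\psi(\mP)$ is $1$ or $4$. So $\theta^2=1$. A quadratic twist of $E$, or of a
curve isogenous to $E$, now has a $K$-rational point of order $p$. This
contradicts Kamienny's theorem \cite{Kamienny} that points of prime order over
quadratic fields have order at most $13$.

\smallskip\noindent
(G) If $k=0$ then $\psi=1$, as $h_K=1$. Now $E$ acquires good reduction over a
totally ramified extension of $K_\mP$, and the reduced curve over $\F_4$ has
$j=0$, so is supersingular. Its trace of Frobenius is $0$, $\pm2$ or $\pm4$,
and the eigenvalues have twelfth power $2^{12}$. Hence $p$ divides
$2^{12}-1=3^2\cdot5\cdot7\cdot13$, which is impossible.

If $k=2$ then $p$ splits, and \eqref{eqn:recip} shows that some $\gp\mid p$
divides $\eta^6-\eta^{-6}$ for every unit $\eta$. For
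$\eta=(3+\sqrt{13})/2$ and $\eta=(5+\sqrt{21})/2$ this number is
$360\sqrt{13}$ and $2640\sqrt{21}$ respectively. Again $p\le13$.
\end{proof}

\section{Possibilities for $\ff$}

By Lemma~\ref{lem:irred} we may apply Theorem~\ref{thm:levell} to the Frey
curve. We fix the resulting $\ff$ and $\varpi$, and write $\pi_\mP$ for the
local component of $\ff$ at $\mP$.

\begin{prop}\label{prop:f}
The newform $\ff$ has the following properties.
\begin{enumerate}
\item[(i)] If $2$ ramifies in $K$, then $\ff$ is special at $\mP$.
\item[(ii)] For some character $\mu:K_\mP^*\to\{\pm1\}$, the conductor of
$\pi_\mP\otimes\mu$ divides $\mP^3$.
\item[(iii)] If $\norm(\fq)=3$ then $a_\fq(\ff)^2\equiv0$ or $16\pmod\varpi$.
If $\norm(\fq)=5$ then $a_\fq(\ff)^2\equiv4$ or $36\pmod\varpi$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\rho=\rho_{\ff,\varpi}$. For (i), let $\tau$ topologically generate a
pro-$p$ Sylow subgroup of $I_\mP$. We are in case (M), so
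$\rb_{E,p}(\tau)$ has order $p$ \cite[V.6.1]{Silverman}. As the Sylow
subgroups are conjugate, some lift of Frobenius normalizes this one, and it
conjugates $\tau$ to $\tau^2$. So squaring permutes the two eigenvalues of
$\rho(\tau)$, and they are cube roots of unity. They reduce to $1$, so they
equal $1$. Thus $\rho(\tau)$ is a non-trivial unipotent matrix, and
$\rho(I_\mP)$ is infinite.

For (ii), take the character of the twist in Lemma~\ref{lem:two}. Wild inertia
is a pro-$2$ group, so the Swan conductor of $\rho|_{G_\mP}\otimes\mu$ depends
only on its reduction, and is at most $1$. The conductor exponent exceeds it
by at most $2$.

For (iii), if $E$ is multiplicative at $\fq$ then
$a_\fq(\ff)\equiv\pm(\norm(\fq)+1)$. Otherwise $a_\fq(\ff)\equiv a_\fq(E)$.
Since $4\mid\#E(\F_\fq)$, the Hasse bound forces $a_\fq(E)=0$ for norm $3$,
and $a_\fq(E)=\pm2$ for norm $5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} when $2$ Ramifies}\label{sec:ram}

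Let $B$ be the quaternion algebra over $K$ ramified exactly at $\mP$ and at
one real place. For a maximal order $R$ of $B$, let $X_R$ be the quotient of
the upper half-plane by the group $R^1$ of elements of reduced norm $1$. It is
a compact Riemann surface.

\begin{lem}\label{lem:genus}
The genus $g$ of $X_R$ is $0$ if $d\ne19$, and at most $1$ if $d=19$.
\end{lem}
\begin{proof}
We use the classical formulae for the area and the elliptic points of $X_R$
\cite[Chapter 39]{VoightBook}. The area is
$2\pi\zeta_K(-1)(\norm(\mP)-1)=2\pi\zeta_K(-1)$. So, if $N$ is the number of
elliptic points of order divisible by $3$, the Gauss--Bonnet formula gives
\begin{equation}\label{eqn:genus}
2g-2\le\zeta_K(-1)-\tfrac23N.
\end{equation}
As $\mP$ is inert in $L$, Eichler's count of optimal embeddings reads
\[
N=\sum_{\OO_K[\omega]\subseteq\Lambda\subseteq\OO_L}
\frac{2\,h(\Lambda)}{h_K\,Q(\Lambda)},\qquad
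Q(\Lambda)=[\norm_{L/K}(\Lambda^*):\OO_K^{*2}],
\]
the sum being over orders $\Lambda$. By the class number formula for imaginary
biquadratic fields, the term $\Lambda=\OO_L$ is the class number $h'$ of
$\Q(\sqrt{-3d})$. Hence $N\ge h'$. If $3\mid d$ then $L/K$ is unramified above
$3$, so $\OO_K[\omega]\ne\OO_L$. In that case $N\ge2h'$, because
$h(\Lambda)\ge h(\OO_L)$ and $Q(\Lambda)\le Q(\OO_L)$ for every $\Lambda$.

The zeta values come from Siegel's formula \cite{Zagier}
\begin{equation}\label{eqn:Siegel}
\zeta_K(-1)=\frac1{60}\sum_{\substack{k^2<d_K\\ k\equiv d_K\ (2)}}
\sigma_1\Bigl(\frac{d_K-k^2}{4}\Bigr),
\end{equation}
where $d_K$ is the discriminant and $\sigma_1$ is the sum of divisors. For
example, $d=23$ gives $60\,\zeta_K(-1)=24+2(36+20+24+8)$. We obtain
\[
\begin{array}{c|cccccccccc}
d&3&6&7&10&11&14&15&19&22&23\\\hline
6\,\zeta_K(-1)&1&3&4&7&7&10&12&19&23&20\\
h'&1&1&4&4&4&4&2&4&8&8\\
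N\ge&2&2&4&4&4&4&4&4&8&8
\end{array}
\]
The right side of \eqref{eqn:genus} is negative for $d\ne19$, and is at most
$1/2$ for $d=19$.
\end{proof}

\begin{lem}\label{lem:special}
Let $\mathfrak g$ be a newform of level a power of $\mP$ that is special at
$\mP$. Then $d=19$, and $a_\fq(\mathfrak g)^2=9$ for the prime
$\fq=(4+\sqrt{19})$ of norm $3$.
\end{lem}
\begin{proof}
By the Jacquet--Langlands correspondence \cite[\S16]{JL}, $\mathfrak g$
transfers to an automorphic representation of $B^*$. Its component at $\mP$ is
a character of the reduced norm, its component at the ramified real place is
trivial, and its other components are those of $\mathfrak g$. Fix a maximal
order $R$. The representation contains a form $\phi\ne0$, holomorphic of
weight $2$ at the split real place, which is fixed by $R_\fq^*$ for all
$\fq\ne\mP$ and on which $R_\mP^*$ acts through a character of the reduced
norm.

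For a finite idele $w\in\widehat B^*$, let $S=B\cap w\widehat Rw^{-1}$. The
function $h\mapsto\phi(hw)$ on $\GL_2(\R)$ is left invariant under $S^1$, so
it defines an $S^1$-invariant holomorphic differential on $\C\setminus\R$.
Using complex conjugation on the lower half-plane, we regard this as an element
of
\[
H^{1,0}(X_S)\oplus H^{0,1}(X_S)=H^1(X_S,\C).
\]
It is non-zero for some $w$. By Lemma~\ref{lem:genus}, $d=19$.

Now $h_K=1$, so $\widehat B^*=B^*\widehat R^*$ by strong approximation, and we
may take $w=1$. Thus every $\mathfrak g$ gives a non-zero class on the same
curve $X_R$, which has genus $1$. On forms with trivial central character,
$T_\fq^2-4$ is the operator of the double coset of
$\mathrm{diag}(\nu,\nu^{-1})$, where $\nu$ is a uniformizer at $\fq$. This
matrix has determinant $1$, so by strong approximation the operator is induced
by a holomorphic correspondence on $X_R$ that does not depend on
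$\mathfrak g$. The correspondence acts on the lines $H^{1,0}$ and $H^{0,1}$ by
complex conjugate scalars. One of them is the real number
$a_\fq(\mathfrak g)^2-4$, so both are. Hence $a_\fq(\mathfrak g)^2$ is the
same for all $\mathfrak g$.

To find its value, take for $\mathfrak g$ the newform attached to
\[
Y^2=X^3-X+2\sqrt{19}.
\]
This curve has discriminant $-2^{15}$ and $j$-invariant $-27/8$, so it has
good reduction away from $\mP$ and potentially multiplicative reduction at
$\mP$. Modulo $\fq$ it becomes $Y^2=X^3-X+1$, which has seven points. So
$a_\fq(\mathfrak g)=-3$.
\end{proof}

By Proposition~\ref{prop:f}(i), the lemma applies to $\ff$. Then $d=19$, and
Proposition~\ref{prop:f}(iii) gives $9\equiv0$ or $16\pmod p$. This
contradiction proves Theorem~\ref{thm:main} for all $d\ne13$, $21$.

\section{Proof of Theorem~\ref{thm:main} when $2$ is Inert}\label{sec:inert}

\subsection{Functions on the projective line modulo $8$}
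Let $d=13$ or $21$, and put $\delta=1+2\omega$, so that $\delta^2=-3$. A bar
denotes complex conjugation on $L$. This time we use the definite algebra
\[
B=L\oplus LJ,\qquad J^2=-2,\qquad J\alpha=\bar\alpha J\quad(\alpha\in L).
\]
The element $i=\delta(J-1)/3$ satisfies $i^2=-1$ and $i\delta=1+J$, and
$\Z[\omega,i]$ is the Hurwitz order, of reduced discriminant $2$. As
$K_\mP\cong\Q_2(\omega)$, we can embed $L$ in $K_\mP$; we specify the embedding
later. We then identify $B_\mP$ with $M_2(K_\mP)$ through
\[
\alpha+\beta J\longmapsto
\begin{pmatrix}\alpha&\beta\\-2\bar\beta&\bar\alpha\end{pmatrix}.
\]
So $B$ is split at all finite places.

Let $\cM$ be the set of maximal orders $S$ with $S_\mP=M_2(\OO_\mP)$, and let
$R\in\cM$ agree with $\OO_K[\omega,i]$ away from $\mP$. Two orders in $\cM$
are \textbf{$\fq$-neighbours} if they agree away from $\fq$ and are adjacent
in the Bruhat--Tits tree at $\fq$. The group
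$\Gamma=(B^*/K^*)\cap\PGL_2(\OO_\mP)$ acts on $\cM$ by conjugation, and on
$\PP=\PP^1(\OO_\mP/8)$ by M\"obius transformations. We call a function on
$\PP$ \textbf{balanced} if it sums to zero on every fibre of
$\PP\to\PP^1(\OO_\mP/4)$. With $\mu$ as in Proposition~\ref{prop:f}(ii), put
$\eps(\gamma)=\mu(\nrd\gamma)$ for $\gamma\in\Gamma$.

\begin{lem}\label{lem:family}
There are balanced functions $f_S:\PP\to\C$, indexed by $S\in\cM$ and not all
zero, such that
\begin{equation}\label{eqn:family}
f_{\gamma^{-1}S\gamma}(z)=\eps(\gamma)f_S(\gamma z),\qquad
a_\fq(\ff)f_S=\sum_{S'}f_{S'}
\end{equation}
for $\gamma\in\Gamma$ and $\fq\ne\mP$, where $S'$ runs over the
$\fq$-neighbours of $S$.
\end{lem}
\begin{proof}
By \cite[\S16]{JL}, the finite part of the representation attached to $\ff$
occurs in the functions on $B^*\backslash\widehat B^*/\widehat K^*$. Let
$U_n\subset\GL_2(\OO_\mP)$ be the stabilizer of $\infty$ modulo $2^n$. If
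$\pi_\mP\otimes\mu$ has conductor $\mP^k$, its $U_n$-invariants have dimension
$\max(0,n-k+1)$ \cite{Casselman}. As $k\le3$, there is a non-zero
$U_3$-invariant vector whose average over $U_2$ vanishes. Take this vector at
$\mP$ and the spherical vectors elsewhere, and let $\phi$ be the resulting
function. For $S=B\cap w\widehat Rw^{-1}$ with $w_\mP=1$, define
\[
f_S(h\infty)=\mu(\det h)\,\phi(wh),\qquad h\in\GL_2(\OO_\mP).
\]
These functions are well defined and balanced. They are not all zero, as $B^*$
is dense in $B_\mP^*$. The identities \eqref{eqn:family} say that $\phi$ is
left $B^*$-invariant and is an eigenfunction of $T_\fq$.
\end{proof}

The stabilizer $\Gamma_S$ of $S$ is a finite subgroup of $\mathrm{SO}(3)$. An
element of order $n$ requires $2\cos(2\pi/n)\in K$, and an element of order
$4$ would have reduced norm in $2K^{*2}$, which is impossible in $\Gamma$. So
only the orders $1$, $2$, $3$, $6$ occur. It follows that a tetrahedral or
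dihedral subgroup of order $12$ in $\Gamma_S$ is all of $\Gamma_S$. In
particular $\Gamma_R$ is the tetrahedral group $A=\langle\omega,i\rangle$, on
which $\eps$ is trivial. As $h_K=1$, Eichler's mass formula
\cite[Chapter 26]{VoightBook} and \eqref{eqn:Siegel} give
\begin{equation}\label{eqn:mass}
\sum_{S\in\Gamma\backslash\cM}\frac1{\#\Gamma_S}=\frac{\zeta_K(-1)}2=
\begin{cases}1/12&\text{if $d=13$,}\\1/6&\text{if $d=21$.}\end{cases}
\end{equation}

Write $f=f_R$. On $\PP$, the group $A$ is generated by $z\mapsto\omega z$ and
$i(z)=(1-z)/(1+2z)$. Note that $i(\infty)=-1/2$, and that $i(z)=1+z$ for even
$z$. Put
\[
f(\infty)=-3x,\quad f(0)=-3y,\quad
\bigl(f(2),f(-2),f(2\delta),f(-2\delta)\bigr)=(r,s,t,u).
\]
Since $f$ is balanced and $A$-invariant, we have $r+s+t+u=0$, and $f$ takes
the values in Table~\ref{table:f}. For instance
$f(\delta+4e)=f(2\omega+4e)=f(2+4e\omega^2)$. The table covers $\PP$ up to
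multiplication by $\omega$, so it determines $f$.

\begin{table}[ht]
\[
\begin{array}{c|cccc}
z&e=0&e=1&e=\omega&e=\omega^2\\\hline
4e,\quad 1+4e&-3y&y&y&y\\
2+4e,\quad 3+4e&r&s&t&u\\
\delta+4e&r&u&s&t\\
-\delta+4e&r&t&u&s\\
1/(4e)&-3x&x&x&x\\
1/(2+4e)&x&-3x&x&x
\end{array}
\]
\caption{The values $f(z)$. Modulo $8$ we have $2\delta=2+4\omega$,
$1/(1+4e)=1+4e$ and $1/(\delta+4e)=\delta+4+4e$.}
\label{table:f}
\end{table}

Suppose that $\norm(\fq)=3$ and that $S$ is a $\fq$-neighbour of $R$ fixed by
$\omega$. The stabilizer of $S$ in $A$ lies in an Iwahori subgroup at $\fq$,
so it has a $3$-subgroup of index at most $2$, and it is therefore
$\langle\omega\rangle$. Hence $A$ permutes the four $\fq$-neighbours
transitively. Write $F=f_S$ and $a_3=a_\fq(\ff)$. Using the coset
representatives $1$, $i$, $i\omega$, $i\omega^2$ in \eqref{eqn:family}, we
find
\begin{equation}\label{eqn:T3}
\begin{gathered}
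a_3f(\infty)=F(\infty)+3F(-1/2),\qquad a_3f(0)=F(0)+3F(1),\\
a_3f(2+4e)=F(2+4e)+F(3+4e)+F(\delta+4e\omega)+F(-\delta+4e\omega^2).
\end{gathered}
\end{equation}

\subsection{The case $d=13$}
By \eqref{eqn:mass}, $\Gamma$ is transitive on $\cM$, so $f\ne0$. Let
$\xi=(1+\sqrt{13})/2$. As $\xi^2=\xi+3$, we may choose the embedding so that
$\xi\equiv\omega-3\pmod8$. Let
\[
\sigma=\kappa J,\qquad \kappa=(\omega-\omega^2\xi)/2.
\]
Then $\sigma\in R[1/2]$, and $\nrd\sigma=\xi+2$ generates a prime $\fq$ of
norm $3$. Also $2\bar\kappa\equiv3\omega\pmod8$. So $\sigma\in\Gamma$, and
\[
\sigma(z)=-\frac{\xi+2}{(2\bar\kappa)^2z}=\frac\delta z .
\]
Since $\sigma$ normalizes $\langle\omega\rangle$, the $\fq$-neighbour
$\sigma^{-1}R\sigma$ is fixed by $\omega$. Thus \eqref{eqn:T3} holds with
$F(z)=\eps(\sigma)f(\delta/z)$. Writing $\alpha=\eps(\sigma)a_3$, we read from
Table~\ref{table:f} that
\begin{align*}
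\alpha x&=y-u,&\alpha r&=x-3y+s+t,&\alpha t&=x+y+r+s,\\
\alpha y&=x-r,&\alpha s&=x+y+r+t,&\alpha u&=-3x+y+2u.
\end{align*}
In block triangular form, these equations are
\begin{gather*}
\alpha(s-t)=-(s-t),\qquad\alpha(x-u)=3(x-u),\\
\alpha y=x-r,\qquad\alpha(x-r)=4y-(x-r),\qquad\alpha x=-x+y+(x-u).
\end{gather*}
So $\alpha$ is a root of $(X+1)(X-3)(X^2+X-4)$. At $X=0$, $4$, $-4$ this
polynomial takes the values $12$, $80$, $168$, none of which is divisible by
$p$. This contradicts Proposition~\ref{prop:f}(iii).

\subsection{The case $d=21$}
Here $L=\Q(\sqrt{-3},\sqrt{-7})$ is unramified over $K$ at all finite places.
Let $\lambda=(1+\sqrt{-7})/2$, and choose the embedding so that
$\lambda\equiv3\pmod8$. Put $J'=\lambda^{-1}J$. Then $J'^2=-1$, and
$R'=\OO_L\oplus\OO_LJ'$ belongs to $\cM$. Its stabilizer is the dihedral group
$D=\langle\omega,\delta,J'\rangle$ of order $12$. By \eqref{eqn:mass}, $R$ and
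$R'$ represent $\Gamma\backslash\cM$, so $f$ and $F=f_{R'}$ are not both zero.
On $\PP$ the elements $\delta$ and $J'$ act by $z\mapsto-z$ and
$z\mapsto-1/z$. Writing $\eps=\eps(\delta)$, we therefore have
\begin{equation}\label{eqn:D}
F(\omega z)=F(-1/z)=F(z),\qquad F(-z)=\eps F(z).
\end{equation}

Let $\fq$ be the prime above $3$. Then $R$ and $R'$ agree away from $\fq$, and
$\fq R'_\fq\subset R_\fq$ because $\fq\OO_L\subset\OO_K[\omega]$. So they are
$\fq$-neighbours, and \eqref{eqn:T3} holds. As $A\cap D=\langle\omega\rangle$,
the group $D$ is transitive on the $\fq$-neighbours of $R'$, whence
\[
a_3F(z)=f(z)+f(-1/z)+\eps\bigl(f(-z)+f(1/z)\bigr).
\]
By Table~\ref{table:f},
\begin{equation}\label{eqn:T3back}
\begin{aligned}
a_3F(2)&=r-3x+\eps(s+x),& a_3F(2\delta)&=t+x+\eps(u+x),\\
a_3F(\delta)&=r+t+\eps(r+u),& a_3F(\delta+4\omega)&=2s+\eps(t+u).
\end{aligned}
\end{equation}

We also need a prime of norm $5$. Let
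\[
\sigma=1+J-\delta J'=1+(\lambda-\delta)J'\in R',\qquad
\sigma(z)=\frac{z+6+2\omega}{(3+2\omega)z+1}.
\]
Its reduced norm is $6\pm\sqrt{21}$, which generates $\fq\fr$ with
$\norm(\fr)=5$. Write $R_\fq=\End(M)$ and $R'_\fq=\End(M')$, for lattices with
$\fq M'\subset M\subset M'$. Since $\sigma=i\delta-\delta J'$ and
$\delta M'=\fq M'$, we have $\sigma M'\subset M$, and comparing indices gives
equality. So $\sigma R'\sigma^{-1}$ is an $\fr$-neighbour of $R$, and
$\sigma^{-1}R\sigma$ is an $\fr$-neighbour of $R'$.

The groups $A$ and $D$ have order prime to $5$, so they act faithfully on the
six $\fr$-neighbours of $R$ and $R'$ respectively. The stabilizers embed in
$\F_5^*$, so have order at most $2$, and both actions are transitive. The
central involution of $D$ then fixes no neighbour, so
$\langle\omega,\delta\rangle$ acts simply transitively. With $a_5=a_\fr(\ff)$,
we get
\begin{equation}\label{eqn:T5}
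\begin{aligned}
a_5f(z)&=\tfrac12\,\eps(\sigma)\sum_{\gamma\in A}F(\sigma^{-1}\gamma z),\\
a_5F(z)&=\eps(\sigma)\sum_{\zeta^3=1}
\bigl(f(\sigma(\zeta z))+\eps f(\sigma(-\zeta z))\bigr).
\end{aligned}
\end{equation}
Proposition~\ref{prop:f}(iii) shows that $a_5\ne0$. Hence $f$ and $F$ are both
non-zero.

\medskip\noindent
(i) Suppose $\eps=1$. In addition to \eqref{eqn:T3back} we have
$a_3F(0)=-6(x+y)$, and
\[
a_3F(1+4e)=2(s-3y),\quad 2(r+y),\quad 2(u+y),\quad 2(t+y)
\]
for $e=0$, $1$, $\omega$, $\omega^2$. Substituting in \eqref{eqn:T3} with the
help of \eqref{eqn:D}, we obtain $a_3^2(t-u)=2(t-u)$ and
\begin{align*}
a_3^2x&=4x+2y-r-s,&a_3^2r&=-2x+2y+5r-s,\\
a_3^2y&=2x+8y-2s,&a_3^2s&=-2x-6y-r+5s.
\end{align*}
In block triangular form, the last four equations are
\begin{align*}
a_3^2(x-r)&=6(x-r),&a_3^2y&=8y+2(x-s),\\
a_3^2(x-s)&=8y+6(x-s),&a_3^2x&=2x+2y+(x-r)+(x-s).
\end{align*}
So $a_3^2$ is a root of $(X-2)(X-6)(X^2-14X+32)$. At $X=0$, $16$ this takes
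the values $2^7\cdot3$ and $2^8\cdot5\cdot7$, contradicting
Proposition~\ref{prop:f}(iii).

\medskip\noindent
(ii) Suppose $\eps=-1$. By \eqref{eqn:D}, $F$ vanishes at the points $4e$ and
$1+4e$, and is determined by its values $F_1$, $F_2$, $F_3$, $F_4$ at $2$,
$2\delta$, $\delta$, $\delta+4\omega$. Equations \eqref{eqn:T3back} and
\eqref{eqn:T3} give
\begin{gather*}
a_3F_1=r-s-4x,\qquad a_3F_2=a_3F_3=t-u,\qquad a_3F_4=r+3s,\\
a_3r=-a_3x=F_1,\qquad a_3s=2F_4-F_1,\qquad a_3(t-u)=2(F_2+F_3).
\end{gather*}
Hence
\[
a_3^2F_1=6F_1-2F_4,\qquad a_3^2F_4=6F_4-2F_1,\qquad
a_3^2F_2=a_3^2F_3=2(F_2+F_3),
\]
and $a_3^2$ is $0$, $4$ or $8$. By Proposition~\ref{prop:f}(iii), $a_3=0$.
Therefore $t=u$, $F_1=F_4=0$ and $F_2=-F_3\ne0$.

It remains to compute $a_5$. The map $\sigma$ takes the following values.
\[
\begin{array}{c|cccccc}
z&2\delta&2\omega\delta&2\omega^2\delta&-2\delta&-2\omega\delta&-2\omega^2\delta\\\hline
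\sigma(z)&2\omega&2\delta&0&-2\omega\delta&2&4\omega^2
\end{array}
\]
So the second equation in \eqref{eqn:T5}, at $z=2\delta$, reads
\[
a_5F_2=\eps(\sigma)\bigl((r+t-3y)-(u+r+y)\bigr)=-4\eps(\sigma)y.
\]
The $A$-orbit of $0$ consists of $0$, $1$, $\omega$, $\omega^2$. These are the
images under $\sigma$ of $2\omega^2\delta$, $-1/(2\omega^2\delta)$,
$\omega^2/\delta$, $-\omega\delta$, and $F$ takes the value $F_2=-F_3$ at all
four of these points. So the first equation in \eqref{eqn:T5}, at $z=0$, reads
$-3a_5y=6\eps(\sigma)F_2$. Together the two equations give $a_5^2=8$, which is
not congruent to $4$ or $36$ modulo $p$. This contradicts
Proposition~\ref{prop:f}(iii), and completes the proof of
Theorem~\ref{thm:main}.

\section{Concluding Remarks}

The proof shares with \cite{FS} its reliance on modularity, level lowering,
Kamienny's theorem and the results for small exponents. It dispenses with the
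field-by-field determination of conductors, the ray class group computations,
the classification of quadratic points on $X_0(34)$, the bound for torsion
over quartic fields, and all machine computation of newforms. The
Jacquet--Langlands correspondence, which we use directly, also underlies the
algorithms used there. We have not considered the second theorem of \cite{FS},
a partial result for $d=17$.

\medskip

The argument applies unchanged to any real quadratic field in which $2$
ramifies, $\mP$ generates the class group, and the curves $X_R$ of
Section~\ref{sec:ram} have genus $0$. By \cite[Table 4.2]{VoightGenus}, which
also confirms Lemma~\ref{lem:genus}, the genus is $0$ for $d=2$ and $d=30$,
and the other two conditions hold for these fields. So we recover the theorem
of Jarvis and Meekin, and also the case $d=30$, first settled in \cite{MJ}.
For the latter field the method of \cite{FS} leads to a space of cusp forms of
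dimension $26108$.

\end{document}
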